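\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cS{{\mathcal S}}

\begin{document}

\title[On topological complexity of groups with small centralizers]
{On topological complexity of groups with small centralizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\TC(\pi)\ge 2n-k+1$ for every geometrically finite group $\pi$ with $\cd\pi=n$ whose nontrivial elements have centralizers of cohomological dimension at most $k<n$. The case $k=1$ is Dranishnikov's theorem on groups with cyclic centralizers. For $k=2$ the bound is attained in every dimension $n\ge3$. For groups with unique roots we also obtain a sharp bound in terms of the centralizers of nonabelian subgroups.
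\end{abstract}

\maketitle

\section{Introduction}

Farber~\cite{F} measures the instability of motion planning on a space $X$ by its \emph{topological complexity} $\TC(X)$. This is the least $s$ such that $X\times X$ is covered by $s+1$ open sets over which the end-point fibration $X^{[0,1]}\to X\times X$ has sections. Evaluating a path at $r\ge2$ equally spaced times gives Rudyak's invariants $\TC_r(X)$~\cite{Ru}, with $\TC_2=\TC$. For a discrete group one puts $\TC_r(\pi)=\TC_r(B\pi)$, and then $\TC_r(\pi)\le r\cd\pi$.

Let $\pi$ be a geometrically finite group with $\cd\pi=n\ge2$. When the centralizers of its nontrivial elements are cyclic, as they are in torsion free hyperbolic groups, Farber and Mescher~\cite{FM} proved that $\TC(\pi)\ge 2n-1$, and Dranishnikov~\cite{Dr2} proved that $\TC(\pi)=2n$. Li~\cite{Li} allowed in addition a malnormal collection of abelian subgroups of small dimension, and Hughes and Li~\cite{HL} extended this to $\TC_r$. For general centralizers, Espinosa Baro, Farber, Mescher and Oprea~\cite{EFMO} proved that $\TC_r(\pi)\ge rn-k$, where $k$ is the maximal cohomological dimension of the centralizer of a nontrivial element. For $k=1$ this is one less than the true value.

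Our main result (Theorem~\ref{main} and Corollary~\ref{finite}) supplies the missing unit in general:
\begin{equation}\label{bound1}
\TC(\pi)\ge 2n-k+1\qquad\text{whenever } k<n.
\end{equation}
The group $\Z^n$ shows that the condition $k<n$ is needed. One might expect this condition to force $\TC(\pi)=2n$, as it does for $k=1$. That is false: for every $n\ge3$ we construct a geometrically finite group with $k=2$ and $\TC(\pi)=2n-1$ (Theorem~\ref{example}). Thus (\ref{bound1}) is best possible for $k\le2$ in all dimensions, and $k=1$ is the only value for which the upper bound $k$ on the dimension of centralizers guarantees maximality. We do not know whether (\ref{bound1}) is attained for $k\ge3$.

For many groups only the centralizers of nonabelian subgroups matter. Suppose that they have cohomological dimension at most $j<n$ and that $\pi$ does not contain $\Z^n$. We prove (Theorem~\ref{second}) that
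\begin{equation}\label{bound2}
\TC(\pi)\ge 2n-j
\end{equation}
if $\pi$ has unique roots, or if $\pi$ is a CAT(0) group with $k<n$, or if $k+j\le n$. This bound is attained for all $0\le j\le n-2$. In particular, a geometrically finite group with abelian centralizers and without $\Z^n$ has $\TC(\pi)=2n$; no malnormality is required. All these results are proved for every $\TC_r$, $r\ge2$. The lower bounds hold without finiteness assumptions on $\pi$ if dimension is understood as homological dimension over a field.

Like~\cite{Dr2}, we start from the following description of $\TC_r$. It is due to Farber, Grant, Lupton and Oprea~\cite{FGLO} and to Farber and Oprea~\cite{FO} for geometrically finite groups; for arbitrary groups see~\cite[Theorem 1.1]{JK}.

\begin{thm}\label{FGLO}
Let $G=\pi^r$, and let $\cD$ consist of the trivial subgroup and the finite intersections of conjugates of the diagonal subgroup of $G$. Then $\TC_r(\pi)\le s$ if and only if there is a $G$-map from $EG$ to the $s$-skeleton of the classifying space $E_{\cD}G$.
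\end{thm}

If $\TC_r(\pi)$ is small, the top homology of $G$ is carried by the cells of $E_{\cD}G$ with large stabilizers. This is the geometric content of the spectral sequences in~\cite{FM,EFMO}. We show that these cells come from abelian subgroups of $\pi$, and we sort the subgroups by commensurability, in the spirit of~\cite{LW}. The difficulty is that the roots of an abelian subgroup may generate a large group. To exclude this we use the equivariant map a second time, now in cohomology, and show that every abelian subgroup of large rank has a virtually abelian centralizer (Proposition~\ref{torus}).

\subsection{Notations and conventions}
A group is geometrically finite if it has a finite classifying complex. We write $C(S)$ for the centralizer in $\pi$ of a subset $S$, and $\rk$ for the rank of an abelian group.

We fix $r\ge2$ and a field $\F$. Except in Section~\ref{sec:example}, chains and modules are over $\F$. The \emph{homological dimension} $\hd H$ is the supremum of the $i$ such that $H_i(H,M)\ne0$ for some $\F H$-module $M$. We use its standard properties freely~\cite{Bi}. It is at most $\cd H$, and it equals the supremum of $\hd H'$ over the finitely generated subgroups $H'\subset H$. It is subadditive on extensions and, since $\F$ is a field, additive on direct products. For a torsion free abelian group it equals the rank.

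For a $\Lambda$-CW-complex $X$ we write $H^\Lambda_*(X;M)=H_*(\Lambda,C_*(X)\otimes M)$ for the equivariant homology~\cite[Ch.~VII]{Br}. The map from $X$ to a point induces a homomorphism $H_*^\Lambda(X;M)\to H_*(\Lambda,M)$, which we call \emph{canonical}.

\section{Subcomplexes of the classifying space $E_{\cD}G$}

\subsection{A model for $E_{\cD}G$}
Write $G=\pi^r=\Gamma\times\pi$ with $\Gamma=\pi^{r-1}$, and let $\delta:\pi\to\Gamma$ be the diagonal map. The group $G$ acts transitively on the set $\Gamma$ by
$$(a,b)\,x=a\,x\,\delta(b)^{-1},$$
and the stabilizer of the unit is the diagonal subgroup. Let $Y$ be the $\Delta$-complex whose $t$-simplices are all the tuples $\sigma=(x_0,\dots,x_t)\in\Gamma^{t+1}$. Its isotropy groups lie in $\cD$, and the fixed point set of each member of $\cD$ is the complex of all tuples in a nonempty set, which is contractible. So $Y$ is a model for $E_{\cD}G$. The subgroup $\Gamma$ acts freely on $Y$.

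Let $B_\sigma\subset\pi$ be the subgroup generated by the coordinates of the elements $x_p^{-1}x_q$. If $\sigma'$ is a face of $\sigma$, then $B_{\sigma'}\subset B_\sigma$. Also $B_{(a,b)\sigma}=bB_\sigma b^{-1}$.

\begin{prop}\label{stab}
The projection $G\to\pi$ maps the stabilizer of $\sigma$ isomorphically onto $C(B_\sigma)$.
\end{prop}
\begin{proof}
The element $(a,b)$ fixes $\sigma$ if and only if $a=x_p\delta(b)x_p^{-1}$ for all $p$. Such an $a$ exists exactly when $\delta(b)$ commutes with all $x_p^{-1}x_q$, and then it is unique.
\end{proof}

For a subgroup $R\subset\pi$ let $Y_R$ consist of the simplices with $B_\sigma\subset R$. These are the tuples lying in a single left coset of $R^{r-1}$. Hence $Y_R/\Gamma$ is a classifying space for $R^{r-1}$.

\subsection{The width of a collection of subgroups}
By a \emph{collection} we mean a set $\cA$ of finitely generated subgroups of $\pi$ that contains all finitely generated subgroups of its members. The simplices with $B_\sigma\in\cA$ form a $\Gamma$-invariant subcomplex $Y_{\cA}\subset Y$.

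\begin{defin}
Let $p:\cA\to P$ be an order preserving map from a collection to a poset. A \emph{flag} is a sequence $A_0\subset\dots\subset A_m$ in $\cA$ with $p(A_0)<\dots<p(A_m)$. The latter chain is the \emph{type} of the flag, and $m$ is its \emph{length}. For a type $\lambda$ of length $m(\lambda)$, let $R(\lambda)$ be the subgroup generated by the first terms of all flags of type $\lambda$. The \emph{width} of $(\cA,p)$ is
$$w(\cA,p)=\sup_\lambda\,\bigl(m(\lambda)+\hd R(\lambda)\bigr).$$
We call $(\cA,p)$ \emph{invariant} if $\cA$ is closed under conjugation and $p$ is equivariant for an action of $\pi$ on the poset $P$.
\end{defin}

\begin{prop}\label{width}
Suppose that $\hd\pi=n<\infty$ and $w(\cA,p)<n$.
\begin{itemize}
\item[1.] The canonical map $H^\Gamma_{(r-1)n}(Y_{\cA};M)\to H_{(r-1)n}(\Gamma,M)$ is zero for every $\Gamma$-module $M$.
\item[2.] If $(\cA,p)$ is invariant, the canonical map $H^G_{rn}(Y_{\cA};M)\to H_{rn}(G,M)$ is zero for every $G$-module $M$.
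\end{itemize}
\end{prop}
\begin{proof}
We regard types as simplices of the order complex $|P|$, on which $\Gamma$ acts trivially. A face $\lambda'$ of a type $\lambda$ is a type, and $R(\lambda)\subset R(\lambda')$, as one sees by passing to subflags. Therefore
$$Z=\bigcup_\lambda\ \lambda\times Y_{R(\lambda)}$$
is a subcomplex of $|P|\times Y$ whose cells over the interior of $\lambda$ are those of $Y_{R(\lambda)}$. Let $W\subset Z$ be the subcomplex of the cells $\lambda\times\sigma$ such that $B_\sigma$ lies in the first term of some flag of type $\lambda$.

Fix a simplex $\sigma$ of $Y_{\cA}$. The types $\lambda$ with $\lambda\times\sigma\subset W$ form a cone with vertex $p(B_\sigma)$. Indeed, if $B_\sigma\subset A_0$, then either $p(B_\sigma)=p(A_0)$, or we can put $B_\sigma$ in front of the flag. Filtering by the dimension of $\sigma$, we see that the projection $W\to Y_{\cA}$ is a homology isomorphism. It is equivariant, so it is an isomorphism in equivariant homology. Thus the canonical map for $Y_{\cA}$ factors through the equivariant homology of $Z$.

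The skeletal filtration of $|P|$ gives a spectral sequence converging to $H^\Gamma_*(Z;M)$ with
$$E^1_{m,q}=\bigoplus_{m(\lambda)=m}H_q(R(\lambda)^{r-1},M).$$
Since $m(\lambda)+(r-1)\hd R(\lambda)\le(r-1)(n-1)$, we obtain $H_i^\Gamma(Z;M)=0$ for all $i\ge(r-1)n$. This proves~1.

In the invariant case $W$ and $Z$ are $G$-complexes. In the spectral sequence
$$H_a(\pi,H^\Gamma_b(Z;M))\Longrightarrow H^G_{a+b}(Z;M)$$
the terms with $a>n$ or $b\ge(r-1)n$ vanish. So $H^G_{rn}(Z;M)=0$, which proves~2.
\end{proof}

\subsection{Cells with large stabilizers}
\begin{prop}\label{large}
Suppose that $\hd\pi=n<\infty$ and $\TC_r(\pi)<rn-j$, where $0\le j<n$. Let $\cA$ be the collection of finitely generated subgroups $A$ with $\hd C(A)>j$. Then $w(\cA,p)\ge n$ whenever $(\cA,p)$ is invariant.
\end{prop}
\begin{proof}
Let $s=rn-j-1$. Since $\hd G=rn$, there is a module $M$ with $H_{rn}(G,M)\ne0$. By Theorem~\ref{FGLO} there is a $G$-map $EG\to Y^{(s)}$, so the canonical map $H^G_{rn}(Y^{(s)};M)\to H_{rn}(G,M)$ is onto. By Proposition~\ref{stab}, the cells of $Y^{(s)}$ outside $Y_{\cA}$ have stabilizers of dimension at most $j$. Hence $H^G_i(Y^{(s)},Y^{(s)}\cap Y_{\cA};M)=0$ for $i>s+j$, and in particular for $i=rn$. It follows that the canonical map for $Y_{\cA}$ is onto in degree $rn$. Now apply Proposition~\ref{width}.
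\end{proof}

When all members of $\cA$ are abelian, a large width has the following algebraic consequence.

\begin{prop}\label{roots}
Let $\pi$ be a torsion free group with $\hd\pi=n<\infty$ that does not contain $\Z^n$. Suppose that $0\le j<n$, that $\hd C(a,b)\le j$ for all noncommuting $a,b\in\pi$, and that $\TC_r(\pi)<rn-j$. Then there are finitely generated subgroups $1\ne A\subset E\subset C(A)$ with the following properties:
\begin{itemize}
\item[1.] $\rk A+\hd E>n$;
\item[2.] $E$ is generated by elements that have a nonzero power in $A$;
\item[3.] $E$ is not virtually abelian;
\item[4.] if $\hd E<n$, then $A$ is not a direct factor of a finite index subgroup of $E$.
\end{itemize}
\end{prop}
\begin{proof}
The collection $\cA$ of Proposition~\ref{large} consists of free abelian groups of rank less than $n$. Let $p$ send a subgroup to its commensurability class, where the class of $A'$ precedes that of $A''$ if $A'\cap A''$ has finite index in $A'$. The pair $(\cA,p)$ is invariant, and the ranks strictly increase along a flag.

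By Proposition~\ref{large} there is a type $\lambda$ of length $m$ with $m+\hd R(\lambda)\ge n$. Since $m<n$, the group $R(\lambda)$ is nontrivial. Choose finitely many flags of type $\lambda$ whose first terms generate a group $R$ with
$$m+\hd R\ge n.$$
Let $A_*$ be the intersection of their first terms and $A$ the intersection of their last terms. These have finite index in each first and each last term respectively. So $A_*\subset A$, $\rk A_*\ge1$, and $\rk A\ge\rk A_*+m$. Each first term lies in an abelian group containing $A$, so $R\subset C(A)$. Put $E=RA$. Properties 1 and 2 are now clear.

Suppose that a finite index subgroup $E_0\subset E$ has a homomorphism $\phi$ to a torsion free abelian group $V$ which is injective on $A\cap E_0$. We claim that $\hd E\ge n$. Let $\theta:E\to V\otimes\Q$ be the composition of the transfer $E\to E_0/[E_0,E_0]$ with $\phi$. As $A$ is central in $E$, we have $\theta(a)=[E:E_0]\,\phi(a)$ for $a\in A\cap E_0$. Hence $\theta$ is injective on $A$. The group $R$ is generated by elements with a nonzero power in $A_*$, so $\theta(R)$ lies in the rational span of $\theta(A_*)$. Choose $A'\subset A$ of rank $m$ with $A'\cap A_*=1$. Then $A'\cap R=1$, so $E$ contains $A'\times R$ and $\hd E\ge m+\hd R\ge n$.

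The claim gives 4 at once. If $E$ were virtually abelian, the claim would apply to an abelian $E_0$ and $\phi=\mathrm{id}$. But then $E$ would be the fundamental group of a flat manifold of dimension $\rk E_0<n$, so $\hd E<n$. This proves~3.
\end{proof}

\section{Centralizers of maximal dimension}

The next statement is a homological counterpart of Bieri's bound for the dimension of the center of a group~\cite{Bi}. The end of the proof is the argument showing that a group ring whose injective modules are flat comes from a locally finite group~\cite{Co}.

\begin{prop}\label{center}
Let $B$ be a finitely generated torsion free group with a central subgroup $Z_0\cong\Z^d$. If $\hd B\le d$, then $B$ is abelian.
\end{prop}
\begin{proof}
Let $Q=B/Z_0$, and let $\F^B$ and $\F^Q$ be the modules of all functions on these groups. The restriction of $\F^B$ to $Z_0$ is coinduced from the trivial group. By Poincar\'e duality, $H_q(Z_0,\F^B)\cong H^{d-q}(Z_0,\F^B)$ is zero for $q\ne d$ and is $\F^Q$ for $q=d$. This identification respects the action of $Q$, because $Z_0$ is central. For every $Q$-module $V$ the Hochschild--Serre spectral sequence now gives
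$$H_{d+i}(B,V\otimes\F^B)\cong H_i(Q,V\otimes\F^Q)\cong\Tor_i^{\F Q}(V,\F^Q).$$
These groups vanish for $i>0$, so $\F^Q$ is flat.

Since $Q$ is finitely generated, the trivial module $\F$ is finitely presented. A map from a finitely presented module to a flat one factors through a free module~\cite[Theorem 4.32]{La}. Applying this to the inclusion of the constants $\F\to\F^Q$, we find that $\F Q$ has a nonzero invariant element. So $Q$ is finite. By Schur's theorem $[B,B]$ is finite, hence trivial.
\end{proof}

\begin{prop}\label{abelian}
Let $\pi$ be torsion free and $\hd C(g)\le k<\infty$ for all $g\ne1$. Then every subgroup $B\subset\pi$ with $\hd C(B)\ge k$ is abelian.
\end{prop}
\begin{proof}
We may assume that $B$ is finitely generated and contains an element $b\ne1$. Put $H=C(B)$. Since $H\subset C(b)$, we have $\hd H=k$. The group $C(b)$ cannot contain $H\times\Z$, so $H\cap\langle b\rangle\ne1$. Thus the center $Z=H\cap B$ of $B$ is nontrivial. The group $HB$ centralizes $Z$, so $\hd(HB)\le k$. The extension
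$$1\to Z\to H\times B\to HB\to1$$
gives $k+\hd B\le\rk Z+k$. Now apply Proposition~\ref{center} to a free abelian subgroup of $Z$ of maximal rank.
\end{proof}

\begin{prop}\label{torus}
Let $\pi$ be torsion free, $\hd\pi=n<\infty$, and $\hd C(g)\le k<n$ for all $g\ne1$. If $\TC_r(\pi)\le rn-k$, then every subgroup $T\cong\Z^{n-k+1}$ of $\pi$ has a virtually abelian centralizer.
\end{prop}
\begin{proof}
Put $c=n-k$, $\nu=(r-1)n$, $s=rn-k=\nu+c$, and $L=C(T)$. For a subgroup $A\subset\pi$ write $T_A=T\cap C(A)$ and $L_A=L\cap C(A)$. Let $\cS$ consist of the finitely generated subgroups $A$ such that
$$\rk T_A\ge2,\qquad\text{or}\qquad \rk T_A=1\ \text{ and }\ [L:L_AT]<\infty.$$
This is a collection, and it is closed under conjugation by $L$. Choose a $\Gamma$-module $M$ and a nonzero class $u\in H_\nu(\Gamma,M)$. We first show that $u$ comes from $Y_{\cS}$.

Let $D=C_*(Y^{(s)})\otimes_\Gamma M$, and let $D'\subset D$ be the subcomplex defined by $Y^{(s)}\cap Y_{\cS}$. Both are complexes of $L$-modules, where $L$ acts on $Y$ through the last factor of $G$. Fix a degree $t$ and put $N=(D/D')_t$. We claim that
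\begin{equation}\label{depth}
H^i(L,N)=0\qquad\text{for } i\le c.
\end{equation}
The module $N$ is a direct sum of copies of $M$, indexed by the $\Gamma$-orbits of the $t$-simplices $\sigma$ with $B_\sigma\notin\cS$. The group $L$ permutes the summands. By Proposition~\ref{stab}, the summand of $\sigma$ has the stabilizer $L_A$, where $A=B_\sigma$. So, as a $T$-module, $N$ is a direct sum of modules $\Ind_{T_A}^TM$ with $\rk T_A\le1$, one for each $T$-orbit of summands; the action of $T_A$ on $M$ will not matter. The cohomology of $T\cong\Z^{c+1}$ commutes with direct sums, and
$$H^q(T,\Ind_{T_A}^TM)\cong H_{c+1-q}(T_A,M)$$
by Poincar\'e duality and Shapiro's lemma. This is zero for $q<c$. For $q=c$ it is zero unless $\rk T_A=1$. By the Hochschild--Serre spectral sequence, $H^i(L,N)=0$ for $i<c$ and $H^c(L,N)=H^c(T,N)^L$. The group $L$ permutes the summands of $H^c(T,N)$. A nonzero summand has the stabilizer $L_AT$ with $\rk T_A=1$, and this has infinite index in $L$ because $A\notin\cS$. An element of a direct sum has finite support, so there are no nonzero invariants. This proves~(\ref{depth}).

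By Theorem~\ref{FGLO} there is a cellular $G$-map $f:E\Gamma\times E\pi\to Y^{(s)}$. Let $z\in C_\nu(E\Gamma)\otimes_\Gamma M$ be a cycle representing $u$. The complex $K=C_*(E\pi)$ is a free resolution of $\F$ over $L$. The formula $\phi(y)=f_*(z\otimes y)$ defines $L$-maps $K_i\to D_{\nu+i}$ that commute with the boundaries up to the sign $(-1)^\nu$. In other words, $\phi$ is a $\nu$-cycle of the complex $\Hom_L(K,D)$.

The complex $D/D'$ is concentrated in the degrees $0\le t\le\nu+c$. When we filter it by degree, the term $(D/D')_t$ contributes $H^{t-\nu}(L,(D/D')_t)$ to the group $H_\nu(\Hom_L(K,D/D'))$. By~(\ref{depth}) this group is zero. Therefore $\phi$ is homologous to a cycle $\phi'$ of $\Hom_L(K,D')$. If $y_0$ is a vertex of $E\pi$, then $\phi'(y_0)$ is a cycle of $D'$ homologous in $D$ to $\phi(y_0)$. The latter represents $u$ in $H^\Gamma_\nu(Y;M)=H_\nu(\Gamma,M)$. Thus $u$ is in the image of $H^\Gamma_\nu(Y_{\cS};M)$.

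Let $P$ be the set of nonzero subspaces of $T\otimes\Q$, ordered by reverse inclusion, and let $p(A)=T_A\otimes\Q$ for $A\in\cS$. By the first part of Proposition~\ref{width},
$$w(\cS,p)\ge n=c+k.$$
Every type $\lambda$ has length at most $c$. If $V$ is the first term of $\lambda$, then the first term of each flag of type $\lambda$ centralizes a finite index subgroup of $T\cap V$. So every finitely generated subgroup of $R(\lambda)$ centralizes a nontrivial element, and $\hd R(\lambda)\le k$. Hence there is a type $\lambda$ with $m(\lambda)=c$ and $\hd R(\lambda)=k$.

Let $A_0\subset\dots\subset A_c$ be a flag of this type. Then $T_{A_0}$ has finite index in $T$ and $\rk T_{A_c}=1$. By the definition of $\cS$, the group $L_{A_c}T$ has finite index in $L$. As $L_{A_0}$ contains $L_{A_c}T_{A_0}$, it has finite index in $L$ as well. Consequently, every finitely generated subgroup of $R(\lambda)$ centralizes a finite index subgroup $L'\subset L$. Taking such a subgroup of dimension $k$, we get $\hd C(L')\ge k$. By Proposition~\ref{abelian}, $L'$ is abelian.
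\end{proof}

\section{Lower bounds for $\TC(\pi)$}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\pi$ be a nontrivial torsion free group with $\hd\pi=n<\infty$. Suppose that $\hd C(g)\le k<n$ for all $g\ne1$. Then
$$\TC_r(\pi)\ge rn-k+1\qquad\text{for all } r\ge2.$$
\end{thm}
\begin{proof}
Assume that $\TC_r(\pi)\le rn-k$. Note that $k\ge1$ and that $\pi$ does not contain $\Z^n$. By Proposition~\ref{abelian}, $\hd C(a,b)\le k-1$ for all noncommuting $a,b$. So Proposition~\ref{roots} applies with $j=k-1$ and gives subgroups $1\ne A\subset E\subset C(A)$. Since $\hd E\le k$, property~1 implies $\rk A\ge n-k+1$. Choose $T\cong\Z^{n-k+1}$ in $A$. Then $E\subset C(T)$ is virtually abelian by Proposition~\ref{torus}. This contradicts property~3.
\end{proof}

A group has \emph{unique roots} if $a^q=b^q$ with $q\ne0$ implies $a=b$. A \emph{CAT(0) group} is a group that acts properly and cocompactly by isometries on a CAT(0) space.

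\begin{thm}\label{second}
Let $\pi$ be a torsion free group with $\hd\pi=n<\infty$ that does not contain $\Z^n$. Suppose that $\hd C(a,b)\le j$ for all noncommuting $a,b$, where $0\le j<n$, and that $\hd C(g)\le k$ for all $g\ne1$. Then
$$\TC_r(\pi)\ge rn-j\qquad\text{for all } r\ge2$$
in each of the following cases:
\begin{itemize}
\item[(a)] $\pi$ has unique roots;
\item[(b)] $\pi$ is a CAT(0) group and $k<n$;
\item[(c)] $k+j\le n$.
\end{itemize}
\end{thm}
\begin{proof}
Assume the contrary, and take $A$ and $E$ from Proposition~\ref{roots}.

(a) Let $x\in E$ and $x^q\in A$ with $q\ne0$. For $y\in E$ we have $(yxy^{-1})^q=x^q$, so $x$ is central in $E$. By property~2 the group $E$ is abelian, which contradicts property~3.

(b) The nontrivial elements of $\pi$ are hyperbolic isometries. If a finitely generated group of isometries of a CAT(0) space has a central free abelian subgroup whose nontrivial elements are hyperbolic, then this subgroup is a direct factor of a subgroup of finite index~\cite[Theorem II.6.12]{BH}. Since $\hd E\le k<n$, this contradicts property~4.

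(c) The group $A$ centralizes the nonabelian group $E$, so $\rk A\le j$. Also $\hd E\le k$. This contradicts property~1.
\end{proof}

\begin{cor}\label{finite}
For geometrically finite groups, Theorems~\ref{main} and~\ref{second} hold with $\cd$ in place of $\hd$.
\end{cor}
\begin{proof}
Since $\hd\le\cd$ for all centralizers, it suffices to find a field $\F$ with $\hd\pi=\cd\pi=n$ (compare~\cite{Dr1}). The module $D=H^n(\pi,\Z\pi)$ is nonzero and finitely generated over $\Z\pi$. If $D\otimes\Q=0$, then $D$ has finite exponent, so $D\otimes\Z/q\ne0$ for some prime $q$. In either case $H^n(\pi,\F\pi)=D\otimes\F\ne0$ for some prime field $\F$. The dual of this vector space is $H_n(\pi,\F^\pi)$.
\end{proof}

For $k=1$ and $r=2$, Theorem~\ref{main} and Corollary~\ref{finite} give the main theorem of~\cite{Dr2}. The next corollary contains the results of~\cite{Li,HL} for geometrically finite groups.

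\begin{cor}
Let $\pi$ be a geometrically finite group with $\cd\pi=n$ that does not contain $\Z^n$. If the centralizers of its nontrivial elements are abelian, then $\TC_r(\pi)=rn$ for all $r\ge2$.
\end{cor}
\begin{proof}
Noncommuting elements have a trivial common centralizer. So case (c) applies with $j=0$ and $k=n$.
\end{proof}

\begin{remark}
The bound of Theorem~\ref{second} is attained for all $0\le j\le n-2$. Let $\pi=\Z^j\times K$, where $K$ is the fundamental group of a closed hyperbolic $(n-j)$-manifold. This group has unique roots, its abelian subgroups have rank at most $j+1<n$, and the centralizer of each nonabelian subgroup is $\Z^j$. On the other hand, the product inequality~\cite{BGRT} gives $\TC_r(\pi)\le(r-1)j+r(n-j)=rn-j$. We do not know whether the theorem remains true without the conditions (a)--(c).
\end{remark}

\section{Non-maximal value of TC for two-dimensional centralizers}\label{sec:example}

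In this section we show that Theorem~\ref{main} is sharp for $k=2$. Chains have integer coefficients.

Let $M$ be a closed orientable hyperbolic $n$-manifold, $n\ge3$, and $K=\pi_1(M)$. Triangulate the manifold $N=M^r$ as a simplicial complex, and lift the triangulation to the universal cover $\widetilde N$. The group $G_0=K^r$ acts freely on the simplices of $\widetilde N$, and the vertices of a simplex lie in different orbits.

\begin{prop}\label{labels}
There is a $G_0$-equivariant map $\ell$ from the vertex set of $\widetilde N$ to $G_0$ such that for every simplex $\tau$ the group
$$F_\tau=\langle\,\ell(v)\ell(v')^{-1}\mid v,v'\in\tau\,\rangle$$
is free and projects injectively to each of the $r$ factors of $G_0$.
\end{prop}
\begin{proof}
It suffices to construct each coordinate $\ell_i$ so that, for each simplex with vertices $w_0,\dots,w_m$, the elements $\ell_i(w_p)\ell_i(w_0)^{-1}$, $1\le p\le m$, are a basis of a free subgroup of $K$. This has to be checked on one simplex from each orbit. Let $V$ be a set of representatives of the orbits of vertices. Write $w_p=g_pv_p$ with $g_p\in G_0$ and distinct $v_p\in V$, and let $g_{p,i}$ be the $i$-th coordinate of $g_p$.

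The pairs $(a^+,a^-)$ of attracting and repelling points of the nontrivial elements $a\in K$ are dense in $S\times S$, where $S$ is the sphere at infinity. So we can choose $a_v\in K$ for $v\in V$ such that the points $a_v^-$ are distinct and, for each of our finitely many simplices, the points $g_{p,i}a_{v_p}^+$ are distinct. Put $\ell_i(gv)=g_ia_v^q$ for a large integer $q$.

Fix a simplex and write $h_p=\ell_i(w_p)$. Take disjoint neighborhoods $U_p^-$ of the points $a_{v_p}^-$, and disjoint neighborhoods $U_p^+$ of the points $g_{p,i}a_{v_p}^+$ which miss some point $\xi\in S$. If $q$ is large, then $h_p(S\setminus U_p^-)\subset U_p^+$, and hence $h_p^{-1}(S\setminus U_p^+)\subset U_p^-$. After the cancellation of the subwords $h_0^{-1}h_0$, a nonempty reduced word in the elements $h_ph_0^{-1}$ takes the form
$$h_{p_1}h_{p_2}^{-1}\cdots h_{p_{2t-1}}h_{p_{2t}}^{-1},$$
where $t\ge1$ and consecutive indices are different. It takes $\xi$ into $U^+_{p_1}$, so it is not the identity.
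\end{proof}

Choose one simplex $\tau$ in each orbit of simplices of positive dimension. Let $\pi$ be the multiple HNN extension of $K$ with stable letters $t_{\tau,i}$, $1\le i\le r-1$, and relations
\begin{equation}\label{hnn}
t_{\tau,i}\,b\,t_{\tau,i}^{-1}=a_i\qquad\text{for }(a_1,\dots,a_{r-1},b)\in F_\tau.
\end{equation}
By Proposition~\ref{labels}, the associated subgroups are finitely generated free groups and (\ref{hnn}) defines isomorphisms between them. So $K$ embeds in $\pi$, and $\pi$ has a classifying complex $X$ obtained from $M$ by attaching finitely many cells of dimensions 1 and 2. In particular, $\pi$ is geometrically finite and $\cd\pi=n$.

\begin{prop}\label{cd2}
$\cd C(g)\le2$ for every nontrivial $g\in\pi$.
\end{prop}
\begin{proof}
Consider the action of $\pi$ on the Bass--Serre tree. If $g$ fixes a vertex, then $C(g)$ acts on the fixed subtree of $g$. Its vertex stabilizers there are centralizers of $g$ in conjugates of $K$, so they are cyclic. Hence $\cd C(g)\le2$. Otherwise $C(g)$ acts by translations on the axis of $g$. The kernel of this action fixes an edge, so it is free, and the quotient is cyclic. Again $\cd C(g)\le2$.
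\end{proof}

\begin{thm}\label{example}
For every $n\ge3$ and $r\ge2$ there is a geometrically finite group $\pi$ with $\cd\pi=n$ such that $\cd C(g)\le2$ for all $g\ne1$ and $\TC_r(\pi)=rn-1$.
\end{thm}
\begin{proof}
Take the group $\pi$ defined above, and put $d=rn$. By Proposition~\ref{cd2} and Corollary~\ref{finite}, $\TC_r(\pi)\ge d-1$. For the opposite inequality we construct a $G$-map $EG\to Y^{(d-1)}$. As in~\cite{CF}, there is a single obstruction, which lies in the top dimension.

We assign a vertex $y(\tau)\in\Gamma$ of $Y$ to each simplex $\tau$ of $\widetilde N$. For a vertex $v$ let $y(v)=\ell(v)\cdot1$. For each of the chosen simplices $\tau$ let $y(\tau)=(t_{\tau,1},\dots,t_{\tau,r-1})$, and extend this $G_0$-equivariantly. By~(\ref{hnn}) and the equality $F_{g\tau}=gF_\tau g^{-1}$, the group $F_\tau$ fixes $y(\tau)$ for all $\tau$. Sending a simplex $(\tau_0<\dots<\tau_m)$ of the barycentric subdivision to $(y(\tau_0),\dots,y(\tau_m))$ defines a cellular $G_0$-map $f:\widetilde N\to Y$.

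The complex $Y^{(d-1)}$ is $(d-2)$-connected. Let
$$\Pi=\pi_{d-1}(Y^{(d-1)})=H_{d-1}(Y^{(d-1)};\Z).$$
The obstruction to the existence of a $G_0$-map $\widetilde N\to Y^{(d-1)}$ is the class in $H^d(N;\Pi)$ of the cochain $e\mapsto\partial f(e)$. Poincar\'e duality identifies $H^d(N;\Pi)$ with the coinvariants $\Pi_{G_0}$. The obstruction becomes
$$\sum_e\varepsilon(e)\,\partial f(e)\in\Pi_{G_0}.$$
Here $e=(v<\tau_1<\dots<\tau_d)$ runs over representatives of the orbits of top simplices of the subdivision, and the sign $\varepsilon(e)$ compares the orientation given by the order of the vertices with that of $N$.

Let $v'$ be the other end of the edge $\tau_1$, and let $e'=(v'<\tau_1<\dots<\tau_d)$. The map $e\mapsto e'$ induces a free involution on the set of orbits, and $\varepsilon(e')=-\varepsilon(e)$. The element $h=\ell(v')\ell(v)^{-1}$ takes $y(v)$ to $y(v')$. It belongs to all the groups $F_{\tau_i}$, so it fixes all the vertices $y(\tau_i)$. Thus $f(e')=hf(e)$, and the terms of $e$ and $e'$ cancel in $\Pi_{G_0}$. So the obstruction vanishes.

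We obtain a $G_0$-map $\widetilde N\to Y^{(d-1)}$. It induces a $G$-map on the preimage $G\times_{G_0}\widetilde N$ of $N$ in the universal cover $EG$ of $X^r$. The remaining cells of $EG$ are permuted freely and have dimension at most $(r-1)n+2\le d-1$. Since $Y^{(d-1)}$ is $(d-2)$-connected, the map extends over them. By Theorem~\ref{FGLO}, $\TC_r(\pi)\le d-1$.
\end{proof}

\begin{thebibliography}{EFMO}

\bibitem[BGRT]{BGRT} I. Basabe, J. Gonz\'alez, Yu. Rudyak, D. Tamaki, \emph{Higher topological complexity and its symmetrization}, Algebr. Geom. Topol. 14 (2014), 2103--2124.

\bibitem[Bi]{Bi} R. Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematics Notes, London, 1981.

\bibitem[BH]{BH} M. Bridson, A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Br]{Br} K. Brown, \emph{Cohomology of groups}, Springer, 1982.

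\bibitem[Co]{Co} R. Colby, \emph{Rings which have flat injective modules}, J. Algebra 35 (1975), 239--252.

\bibitem[CF]{CF} A. Costa, M. Farber, \emph{Motion planning in spaces with small fundamental groups}, Commun. Contemp. Math. 12 (2010), 107--119.

\bibitem[Dr1]{Dr1} A. Dranishnikov, \emph{On dimension of product of groups}, Algebra Discrete Math. 28 (2019), 203--212.

\bibitem[Dr2]{Dr2} A. Dranishnikov, \emph{On topological complexity of hyperbolic groups}, Proc. Amer. Math. Soc. 148 (2020), 4547--4556; arXiv:1904.06720.

\bibitem[EFMO]{EFMO} A. Espinosa Baro, M. Farber, S. Mescher, J. Oprea, \emph{Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions}, arXiv:2312.01124.

\bibitem[F]{F} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. 29 (2003), 211--221.

\bibitem[FGLO]{FGLO} M. Farber, M. Grant, G. Lupton, J. Oprea, \emph{Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. 19 (2019), 2023--2059.

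\bibitem[FM]{FM} M. Farber, S. Mescher, \emph{On the topological complexity of aspherical spaces}, J. Topol. Anal. 12 (2020), 293--319.

\bibitem[FO]{FO} M. Farber, J. Oprea, \emph{Higher topological complexity of aspherical spaces}, Topology Appl. 258 (2019), 142--160.

\bibitem[HL]{HL} S. Hughes, K. Li, \emph{Higher topological complexity of hyperbolic groups}, arXiv:2110.05114.

\bibitem[JK]{JK} E. Jauhari, B. Knudsen, \emph{Motion planning invariants and families of subgroups}, arXiv:2609.30579.

\bibitem[La]{La} T. Y. Lam, \emph{Lectures on modules and rings}, Springer, 1999.

\bibitem[Li]{Li} K. Li, \emph{On the topological complexity of toral relatively hyperbolic groups}, arXiv:2102.13511.

\bibitem[LW]{LW} W. L\"uck, M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012), 497--555.

\bibitem[Ru]{Ru} Yu. Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. 157 (2010), 916--920.

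\end{thebibliography}

\end{document}
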